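\documentclass[amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Gibbs attractor as a transient: capture, lifetime and energy
distribution of a damped chaotic system under a harmonic force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A chaotic Hamiltonian system with weak damping $\gamma$ and a weak
harmonic force $F$ has been predicted to settle on a strange
attractor with a Gibbs-like energy distribution. We study this
problem rigorously, over infinite time, for a particle on a closed
$d$-dimensional manifold of negative curvature, at any fixed
temperature $\Theta=F^2/\gamma$ and small $F$. Here the attractor
does not exist: for a generic force field almost every trajectory
converges to one of finitely many stable periodic motions. The
predicted distribution describes the chaotic transient instead. At
high temperature the lifetime of the transient is exponentially
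distributed with mean $\gamma^{-1}\Theta^{d/\nu+o(1)}$, where
$\nu=5$ for a potential force and $\nu=3$ otherwise, and the time
average along a single typical trajectory has the Gibbs-like form.
\end{abstract}
\maketitle

\section{Introduction}

A damped particle in a static potential $U_0$, driven by a harmonic
force, obeys the equation
\begin{equation}\label{eq}
\nabla_t\dot q+\gamma\dot q+\nabla U_0(q)=F\,\mathbf e(q)\sin t .
\end{equation}
Here the mass and the frequency are set to one, and $\nabla_t\dot q$
is the acceleration. If the isolated system ($\gamma=F=0$) is
chaotic, the force makes the energy diffuse, while the damping pulls
it down. Elyutin \cite{E03} argued that the balance of these effects
creates a strange attractor, the Gibbs attractor. For the damping law
$\dot E=-\gamma E$ its energy distribution is proportional to
\begin{equation}\label{ely}
\Phi(E)\exp\Big(-\gamma\int^E\frac{\varepsilon\,d\varepsilon}
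{D_E(\varepsilon)}\Big),
\end{equation}
where $\Phi$ is the density of the phase volume and $D_E$ is the
coefficient of energy diffusion. In his simulations of the
Pullen--Edmonds oscillator, chaos persisted for some parameters and
gave way to regular motion for others. He left two explanations open:
(A) the chaotic motion becomes metastable; (B) the attractor survives
with a smaller basin.

A diffusion approximation on times of order $\gamma^{-1}$ cannot
decide between them, since it does not exclude a small set of
trajectories, of positive measure, that stay chaotic forever. The
purpose of this paper is to decide the question for a class of
systems (\ref{eq}) and to find what Eq.~(\ref{ely}) means for them.

We assume that $q$ lies on a smooth, closed, connected, oriented
manifold $M$ of dimension $d\ge2$ with negative sectional curvature,
and that $U_0=0$. The field $\mathbf e$ is smooth, not identically
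zero, and locally a gradient, like the uniform field of
Ref.~\cite{E03}. We put
\begin{equation}
\gamma=F^2/\Theta ,
\end{equation}
with an arbitrary fixed temperature $\Theta>0$, and take $F$ small.
No noise is added and no range of energies is excluded. Under these
assumptions we prove three results.

Almost every trajectory leaves the chaotic region for good and, for
generic $\mathbf e$, converges to a stable periodic motion
(Theorem~1). Thus (B) fails at every temperature. The function
(\ref{ely}) cannot be normalized, but above the initial energy it is
proportional to the mean time spent at each energy during the whole
motion (Theorem~2). For large $\Theta$ the transient is much longer
than the relaxation time $\gamma^{-1}$, its duration is exponentially
distributed, and Eq.~(\ref{ely}) holds along individual trajectories
(Theorem~3).

Several lines of work meet in this problem. First, energy diffusion
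in driven chaotic systems has been derived at the physical level for
slow \cite{J93} and for fast \cite{HJ21} driving. The different
behavior of potential and nonpotential forces at high speed is known
from random force fields \cite{ABLP}. Second, diffusion limits on
finite intervals of slow time were proved by Dolgopyat \cite{D05} for
systems with hyperbolic fast motion, and by Dolgopyat and Liverani
\cite{DL11} for weakly coupled geodesic flows. These are the closest
rigorous results, and we do not claim the diffusion approximation
itself as new. They stay away from the nonchaotic low energies, where
our trajectories end. Third, infinite-time statistics are known for
certain fast--slow maps of the torus whose fast motion is expanding
everywhere \cite{DSL16}. Finally, Lieberman and Tsang \cite{LT85}
described, by simulations and a Fokker--Planck model, how weak
dissipation turns the chaos of near-integrable maps into a transient
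that decays into sinks. Our theorems establish a picture of this kind
for Eq.~(\ref{eq}). We know of no earlier proof of almost sure
capture, or of a lifetime law, for such a system.

Section II derives the diffusion equation with an error bound that
can be summed over infinite time. Section III treats the power
spectrum of the model and its motion at low speed. Section IV states
and proves the three theorems, and Sec.~V discusses their scope.

\section{Energy diffusion}

It is convenient to use the speed $v=\sqrt{2E}$ and to write
$\dot q=v\xi$, where $\xi$ belongs to the unit tangent bundle $N$.
Let $\phi_\sigma$ be the geodesic flow on $N$, $X$ its generator,
$\mathbb RX\oplus E^s\oplus E^u$ its Anosov splitting, and
$\langle\cdot\rangle$ the Liouville average. Put
$f=\mathbf e\cdot\xi$, and regard $B=\mathbf e-f\xi$ as a vector field
tangent to the fibers of $N$. On each fiber $B$ is the gradient of the
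first spherical harmonic $f$. Hence
\begin{equation}\label{div}
\langle f\rangle=0,\qquad \langle Bw\rangle=(d-1)\langle fw\rangle
\quad\text{for smooth }w .
\end{equation}
We define
\begin{gather}
\mathcal C(\sigma)=\langle f\cdot f\circ\phi_\sigma\rangle,\qquad
S(k)=\int_{\mathbb R}\mathcal C(\sigma)e^{ik\sigma}d\sigma,\qquad
D(v)=\frac{S(1/v)}{4v},\\
\mathcal Lg=\Theta\,v^{1-d}\big(v^{d-1}Dg'\big)'-vg' .
\end{gather}
The operator $\mathcal L$ generates Elyutin's diffusion in the slow
time $\gamma t$, with $D_E=F^2v^2D$ and with the damping law
$\dot E=-2\gamma E$ of a free particle.

Below, $C$ and $c$ denote positive constants independent of $F$. All
estimates are locally uniform in $\Theta$. We fix $n=2d+6$.

\subsection{The loss of memory}

We use two known facts. The flow mixes exponentially \cite{L04}:
\begin{equation}\label{mix}
|\langle w\cdot u\circ\phi_\sigma\rangle|\le
Ce^{-c\sigma}\|w\|_{C^1}\|u\|_{C^1}
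\qquad(\langle u\rangle=0,\ \sigma\ge0).
\end{equation}
Also, the volume disintegrates locally along the strong stable leaves
with densities whose derivatives along the leaves are uniformly
bounded (\cite{W17}, Theorem~7).

A \emph{standard disk} $W\subset N$ is the slice $y=0$ of a chart
$(x,y)\in\mathbb R^{d-1}\times\mathbb R^d$ of fixed small size. The
chart and its inverse must have uniformly bounded derivatives up to
order $n+2$, and the slices $y=\mathrm{const}$ must be uniformly
transverse to $\mathbb RX\oplus E^s$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\langle u\rangle=0$ and
$\sigma\ge0$.}

\emph{(a) Let $\vartheta$ be a smooth real function whose
differential, restricted to $\mathbb RX\oplus E^s$, is bounded away
from zero on the support of $\psi$. For all $j$ and $\lambda\ge1$,}
\begin{equation}\label{osc}
|\langle\psi e^{i\lambda\vartheta}\,u\circ\phi_\sigma\rangle|\le
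C_j\lambda^{-j}e^{-c\sigma}\|\psi\|_{C^{2j+1}}\|u\|_{C^{2j+1}} .
\end{equation}

\emph{(b) Let $W$ be a standard disk, $\varphi\in C_c^n(W)$, and let
$Z$ be either the identity or $B$. Then}
\begin{equation}\label{disk}
\Big|\int_W\varphi\,Z(u\circ\phi_\sigma)\Big|\le
Ce^{-c\sigma}\|\varphi\|_{C^n}\|u\|_{C^n}.
\end{equation}

\emph{Proof.} (a) After a partition of unity, $\vartheta$ is
nonstationary either along $X$ or along the strong stable leaves. In
these directions the derivatives of $u\circ\phi_\sigma$ are bounded
uniformly in $\sigma\ge0$. Integrating by parts $2j+1$ times gives the
bound $C\lambda^{-2j-1}$, whereas Eq.~(\ref{mix}) gives
$C\lambda e^{-c\sigma}$. Take the geometric mean and rename $c$.

(b) Put $H(y)=\int\varphi(x)\,u\circ\phi_\sigma(x,y)\,dx$ and multiply
it by a cutoff in $y$. By transversality, part (a) with $j=d+2$
applies to its Fourier transform at $|\eta|\ge1$, and Eq.~(\ref{mix})
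applies at $|\eta|\le1$. Fourier inversion gives
$|H(0)|+|\nabla H(0)|\le Ce^{-c\sigma}\|\varphi\|_{C^{n-1}}\|u\|_{C^n}$.
This settles $Z=1$. For $Z=B$ write
$B=B^x\cdot\partial_x+B^y\cdot\partial_y$. Integration by parts turns
the first term into an integral of the type $H(0)$. The second is a
sum of terms of the type $\partial_yH(0)$, with the amplitudes
$\varphi(x)B^y(x,0)$. $\square$

\subsection{The ensemble of directions}

We fix the initial position $q_0$, speed $v_0>0$ and time $t_0$, and
choose the initial direction uniformly on the unit sphere at $q_0$.
The symbol $\mathbb E$ denotes this average.

We take the arc length $s$ as the independent variable. Then
Eq.~(\ref{eq}) becomes
\begin{equation}\label{arc}
\frac{d\xi}{ds}=X+\frac{F\sin t}{v^2}B,\qquad
\frac{d\ln v}{ds}=\frac{F\sin t}{v^2}f-\frac\gamma v,\qquad
\frac{dt}{ds}=\frac1v .
\end{equation}
Let $v_*=F^\delta$, where $\delta\in(0,1/8]$ is fixed in Subsec.~C. In
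the right-hand sides of Eq.~(\ref{arc}) we replace $v$ by
$v_*\chi_0(v/v_*)$. Here $\chi_0\ge1/2$ is smooth, $\chi_0(x)=x$ for
$x\ge1$, and $\chi_0$ is constant near zero. The resulting
\emph{auxiliary} system has solutions $z_s=(\xi_s,v_s,t_s)$ for all
$s$. Section III shows that it agrees with the true system in
everything that happens at $v>2v_*$.

For a fixed $h\in C_c^\infty(0,\infty)$ with $h\ge0$, possibly $h=0$,
put
\begin{equation}
A_s=\gamma\int_0^s\frac{h(v_{s'})}{v_{s'}}\,ds',\qquad
\tau_s=\gamma\,\mathbb E\int_0^s\frac{\mathbf 1_{v_{s'}>2v_*}}{v_{s'}}\,ds' .
\end{equation}
Since $ds/v=dt$, the finite number $\tau_s$ is the mean slow time
spent above $2v_*$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\alpha(\xi,v,t)$ vanish
for $v\le3v_*$. Suppose that $\alpha$ and its derivatives up to order
$n$ in $(\xi,\ln v,t)$ are bounded by $1/v$. Let $u,Z,\sigma$ be as in
Lemma~1. For small $F$, uniformly in $s\ge0$ and in $q_0,v_0,t_0$,}
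\begin{equation}\label{ens}
\Big|\mathbb E\big[e^{-A_s}\,\alpha(z_s)\,
Z(u\circ\phi_\sigma)(\xi_s)\big]\Big|\le
Ce^{-c\sigma}\|u\|_{C^n}\,
\mathbb E\big[v_s^{-1}\mathbf 1_{v_s>2v_*}\big].
\end{equation}

\emph{Proof.} Use the coordinates $(\xi,F^{-1/2}\ln v,t)$. Over a
bounded interval of $s$, the $N$-component of the auxiliary flow is
within $O(F^{1/4})$ of $\phi_s$. Its derivatives of each fixed
positive order are within $O(F^{1/4})$ of those of
$\phi_s\times\mathrm{id}$. The latter map expands $E^u$ exponentially
and has bounded norm on the complementary invariant bundle. So for a
fixed long step and small $F$ the flow preserves a cone field around
$E^u$ and strongly expands the vectors in it. We take the cone wide
enough to contain the tangent planes of the initial sphere. This is
possible because in negative curvature the fibers of $N$ are
transverse to $\mathbb RX\oplus E^s$.

The image of the sphere is a closed immersed manifold. It carries the
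image of the initial measure, weighted by $e^{-A_s}$. The usual graph
transform and distortion estimates \cite{D05,GL06} apply to it.
Namely, one step multiplies the highest derivative of a local graph
function, or of the logarithm of the density, by a factor less than
$1/2$, and adds terms bounded through lower derivatives. The weight
adds to the logarithm of the density a term with bounded derivatives
at each step. By induction on the order, all these derivatives are
bounded uniformly in $s$.

The manifold therefore has a cover of bounded multiplicity by disks
that project to standard disks, with a subordinate partition of unity
bounded in $C^n$. On each disk the density and its derivatives are
bounded by a constant times the mass of the disk. Also $\ln v$ and $t$
have bounded derivatives there, and $\ln v$ varies by $O(F^{1/2})$. In
particular, a disk that meets the support of $\alpha$ lies in
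$v>2v_*$. Apply Eq.~(\ref{disk}) on each disk, sum, and use
$e^{-A_s}\le1$. $\square$

\subsection{The force and the damping}

\noindent\textbf{Lemma 3.} \emph{There are $a>0$ and $\delta>0$ with
the following property. Let $g(v)$ be constant for $v\le3v_*$, and let
$(v\partial_v)^jg$, $1\le j\le n+3$, be bounded uniformly in $v$ and
$F$. Then for small $F$, uniformly in $s$ and in $q_0,v_0,t_0$,}
\begin{equation}\label{dyn}
\Big|\mathbb E\big[e^{-A_s}g(v_s)\big]-g(v_0)
-\gamma\,\mathbb E\int_0^se^{-A_{s'}}(\mathcal Lg-hg)(v_{s'})
\frac{ds'}{v_{s'}}\Big|\le CF^a(1+\tau_s).
\end{equation}

\emph{Proof.} We use the method of perturbed test functions
\cite{PSV}. For $v\ge v_*$ the generator of the flow is
\[
\mathcal A=\mathcal A_0+F\mathcal A_1-\gamma\partial_v,\qquad
\mathcal A_0=X+v^{-1}\partial_t,\qquad
\mathcal A_1=v^{-2}\sin t\,(B+fv\partial_v).
\]
The flow of $\mathcal A_0$ is
$\Phi_\sigma(\xi,v,t)=(\phi_\sigma\xi,v,t+\sigma/v)$. Let $c$ be the
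constant of Eq.~(\ref{ens}). Choose $\Lambda\ge c$ so that composition
with $\phi_\sigma$ has norm at most $Ce^{\Lambda\sigma}$ in $C^j$ for
$j\le n+1$. Put
\[
L_1=(2/c)\ln(1/F),\qquad L_2=\kappa\ln(1/F),\qquad
L_3=(1+\Lambda/c)L_2,
\]
with $\kappa>0$ so small that $e^{\Lambda(L_2+L_3)}\le F^{-1/2}$. Then
$L_2+L_3\le L_1$ and $c\kappa\le1/2$.

The first corrector is
\[
g_1=\int_0^{L_1}\alpha_\sigma\,f\circ\phi_\sigma\,d\sigma,\qquad
\alpha_\sigma=v^{-1}g'(v)\sin(t+\sigma/v).
\]
It satisfies
$\mathcal A_1g+\mathcal A_0g_1=\alpha_{L_1}f\circ\phi_{L_1}$ and
$\mathcal A_1g_1=\int_0^{L_1}\beta_\sigma d\sigma$, where
\[
\beta_\sigma=v^{-2}\sin t\,\big[\alpha_\sigma B(f\circ\phi_\sigma)
+(v\partial_v\alpha_\sigma)\,f\cdot f\circ\phi_\sigma\big].
\]
Equation (\ref{div}) gives
$\langle\beta_\sigma\rangle=\mathcal C(\sigma)\,
v^{-d}\partial_v(v^{d-1}\alpha_\sigma\sin t)$. Averaging over $t$ and
integrating over all $\sigma>0$, we obtain
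\begin{equation}\label{gk}
\int_0^\infty\overline{\langle\beta_\sigma\rangle}\,d\sigma
=v^{-d}\big(v^{d-1}Dg'\big)' .
\end{equation}

Now split
$\int_0^{L_2}\beta_\sigma d\sigma
=\beta^\circ+\tilde\beta(v,t)+\bar\beta(v)$, where $\beta^\circ$ has
zero mean in $\xi$ and $\tilde\beta$ has zero mean in $t$. The second
corrector is
\[
g_2=\int_0^{L_3}\beta^\circ\circ\Phi_\sigma\,d\sigma
-v\int_0^t\tilde\beta(v,t')\,dt' .
\]
Both correctors vanish for $v\le3v_*$. For $G=g+Fg_1+F^2g_2$ we have
the exact identity
\begin{align}\label{id}
\mathcal AG=F^2\bar\beta-\gamma g'
&+\Big[F\alpha_{L_1}f\circ\phi_{L_1}
+F^2\!\int_{L_2}^{L_1}\!\beta_\sigma d\sigma
+F^2\beta^\circ\circ\Phi_{L_3}\Big]\nonumber\\
&+\Big[F^3\mathcal A_1g_2-\gamma\partial_v(Fg_1+F^2g_2)\Big].
\end{align}
Every coefficient depending on $(v,t)$ in the two brackets, with its
derivatives in $(\ln v,t)$ up to order $n$, is bounded by
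$Cv^{-1}(L_1/v_*)^K$. Here $K$ depends only on $d$, and we enlarge it
to absorb the lengths of the $\sigma$-integrals. Apart from this
common factor, the errors are as follows.

Lemma 2 bounds the weighted averages of the three terms in the first
bracket by
\[
Fe^{-cL_1}=F^3,\qquad F^2e^{-cL_2}=F^{2+c\kappa},\qquad
F^2e^{\Lambda L_2-cL_3}=F^{2+c\kappa}.
\]
For the third term we used that $\beta^\circ$ is built from mean-zero
functions of $\xi$ with $C^n$ norm at most $Ce^{\Lambda L_2}$. The
second bracket is $O(F^{5/2})$ pointwise, since
$e^{\Lambda(L_2+L_3)}\le F^{-1/2}$. By Eqs.~(\ref{mix}) and
(\ref{gk}), $F^2\bar\beta-\gamma g'$ differs from
$\gamma v^{-1}\mathcal Lg$ by $O(F^{2+c\kappa})$.

Put $a=c\kappa/2$ and choose $\delta$ with $K\delta<a$. All the errors
are then at most
$C\gamma F^a\,\mathbb E[v_s^{-1}\mathbf 1_{v_s>2v_*}]$, and
$|G-g|\le CF^a$. Integration of
\[
\frac{d}{ds}\mathbb E[e^{-A_s}G(z_s)]
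=\mathbb E[e^{-A_s}(\mathcal AG-\gamma v^{-1}hG)(z_s)]
\]
gives Eq.~(\ref{dyn}). $\square$

\section{The model}

\subsection{The power spectrum}

By Eq.~(\ref{mix}), applied to the functions $X^jf$, the spectrum $S$
is a Schwartz function. Hence $D$ is \emph{flat} at $v=0$: it vanishes
there with all its derivatives.

\medskip\noindent\textbf{Lemma 4.} \emph{$D(v)>0$ for all $v>0$, and
$D(v)\sim D_\infty v^{2-\nu}$ as $v\to\infty$ with $D_\infty>0$. Here
$\nu=5$ if $\mathbf e$ is a gradient on $M$, and $\nu=3$ otherwise.}

\emph{Proof.} We follow an argument of Guillarmou \cite{G17} for zero
frequency. Suppose $S(k)=0$. The distributions
\[
w_+=-\int_0^\infty e^{ik\sigma}f\circ\phi_\sigma\,d\sigma,\qquad
w_-=\int_{-\infty}^0e^{ik\sigma}f\circ\phi_\sigma\,d\sigma
\]
both solve $(X+ik)w=f$. The spectral density at frequency $k$ is a
nonnegative Hermitian form on smooth functions of zero mean. It
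vanishes on $f$, so the Cauchy--Schwarz inequality gives $w_+=w_-$. By
Eq.~(\ref{osc}) the wavefront set of $w_+$ annihilates
$\mathbb RX\oplus E^s$. By time reversal that of $w_-$ annihilates
$\mathbb RX\oplus E^u$. Hence $w=w_\pm$ is smooth.

We now use the following result. In negative curvature, a smooth
solution of $(X+ik)w=f$, with $f$ of degree at most one in $\xi$,
depends only on $q$. This is Theorem~1.3 of Ref.~\cite{GPSU} for the
trivial line bundle. Its hypothesis, the absence of conformal Killing
tensors, is Theorem~1.6 of Ref.~\cite{DS11}. Separating the parts even
and odd in $\xi$, we get $kw=0$ and $\nabla w=\mathbf e$. So $k=0$ and
$\mathbf e$ is a gradient. This proves $D>0$ and settles the case
$\nu=3$, with $D_\infty=S(0)/4$.

If $\mathbf e=\nabla V$ with $\langle V\rangle=0$, then
$S(k)=k^2S_V(k)$, where $S_V$ is the spectrum of $V$. If $S_V(0)=0$,
the same argument gives $Xw=V$ with $w=w(q)$. The two sides have
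opposite parity, so $V=0$, a contradiction. Thus
$D_\infty=S_V(0)/4>0$. $\square$

\medskip
In the variable $v$ the distribution (\ref{ely}) takes the form
\begin{equation}\label{Q}
Q(v)=v^{d-1}e^{R(v)},\qquad
R(v)=-\frac1\Theta\int_1^v\frac{w\,dw}{D(w)},
\end{equation}
and $\mathcal Lg=Q^{-1}(\Theta DQg')'$.

The function $e^{-R}$ is flat at zero. Indeed, $D$ extended by zero is
smooth and nonnegative, so $\sqrt D$ is locally Lipschitz. Thus
$D(w)\le CD(v)$ for $v\le w\le v+\sqrt{D(v)}$. For small $v$ this gives
$R(v)\ge cvD^{-1/2}\ge cD^{-1/3}$. Each derivative of $e^{-R}$ is
therefore bounded by a power of $1/D$ times $\exp(-cD^{-1/3})$, and
tends to zero. In particular, \emph{$Q$ is not integrable at $v=0$.}

We define
\begin{equation}\label{green}
Y(v)=\int_0^vw^{-d}\,d\big(e^{-R(w)}\big),\qquad
\mathcal Gh(v_0)=\int_0^\infty Y\big(\min(v,v_0)\big)Q(v)h(v)\,dv .
\end{equation}
The function $Y$ is flat at zero, and $Y'=1/(\Theta DQ)$. Hence
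$\mathcal L\mathcal Gh=-h$ for $h\in C_c^\infty(0,\infty)$. Below the
support of $h$ the function $\mathcal Gh$ is a multiple of $Y$, and
above it $\mathcal Gh$ is constant.

\subsection{The slow particle}

At low speed the force oscillates rapidly compared with the motion,
and it acts through the effective potential $F^2U$, where
$U=|\mathbf e|^2/4$ \cite{LL}.

\medskip\noindent\textbf{Lemma 5.} \emph{There is $b>0$ such that the
following holds for small $F$ and $bF\le w\le10v_*$. A trajectory of
Eq.~(\ref{eq}) with $v\le10v_*$ reaches $v\le w$ within the time
$\gamma^{-1}\ln(200v_*^2/w^2)$. Once $v\le w$, it satisfies $v<2w$
forever.}

\emph{Proof.} Put $p=\dot q+F\mathbf e\cos t$. Since
$\nabla\mathbf e$ is symmetric, Eq.~(\ref{eq}) is the Hamiltonian
system with $H=\frac12|p-F\mathbf e\cos t|^2$, plus the friction force
$-\gamma\dot q$.

We apply the usual averaging by Lie transformations \cite{AKN}. Assign
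degree one to both $p$ and $F$. Then $H$ has degree two, and the
Poisson bracket of terms of degrees $i$ and $j$ has degree $i+j-1$. A
generator $\chi_j$ of degree $j\ge2$ changes the terms of degree $j$
by $\partial_t\chi_j$ and otherwise affects only higher degrees. So
the time dependence can be removed degree by degree. Each $\chi_j$ is
divisible by $F$, because $H$ is autonomous at $F=0$.

Express the resulting autonomous series in the original variables and
truncate it at a degree $J>2+1/\delta$. With $\rho=|p|+F$ we get a
function $I(q,p,t)$ such that
\[
I=\tfrac12|p|^2+F^2U+O(F\rho^2),\qquad
\partial_pI=p+O(F\rho),\qquad
\partial_tI+\{I,H\}=O(F\rho^J).
\]
With friction included,
$\dot I=-\gamma v^2+O(\gamma F\rho)+O(F\rho^J)$. For $v\le20v_*$ the
last term is $o(\gamma\rho^2)$. Hence, for large $b$ and small $F$,
\begin{equation}\label{I}
\tfrac13v^2\le I\le\tfrac23v^2,\qquad \dot I\le-\gamma I
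\qquad(bF\le v\le20v_*).
\end{equation}
A passage from $v=w$ to $v=2w$ would increase $I$, so it is
impossible. The time bound follows by integrating Eq.~(\ref{I}).
$\square$

\medskip
The true and auxiliary trajectories coincide until they reach $v_*$.
By Eq.~(\ref{I}) neither can then cross the interval $[v_*,2v_*]$
upwards. So their histories at $v>2v_*$ are identical. Moreover, each
of them spends a total time of at most $C/\gamma$ in the range
$2v_*<v\le9v_*$.

\subsection{The periodic motions}

We call $\mathbf e$ \emph{generic} if all critical points of $U$ are
nondegenerate. By the jet transversality theorem such fields are open
and dense among those we consider.

\medskip\noindent\textbf{Lemma 6.} \emph{Let $\mathbf e$ be generic
and $F$ small. Near each critical point of $U$ there is a hyperbolic
$2\pi$-periodic solution with speed $O(F)$. Its number of unstable
multipliers equals the Morse index of the point. Every trajectory that
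stays in $v\le2bF$ converges to one of these solutions.}

\emph{Proof.} The variables $z=(q,P)$, $P=p/F$, range over a fixed
compact set, and
\[
\dot z=F\mathcal X(t)-\gamma(P-\mathbf e\cos t)\cdot\partial_P ,
\]
where $\mathcal X(t)$ is the Hamiltonian field of
$\frac12|P-\mathbf e\cos t|^2$. Expand the period map $\Pi$ in $F$. The
commutator term of second order, the integral of
$[\mathcal X(t_1),\mathcal X(t_2)]$ over $0<t_2<t_1<2\pi$, vanishes
because $\mathcal X(2\pi-t)=\mathcal X(t)$. Therefore
\begin{equation}\label{Pi}
\Pi=\exp(2\pi F\bar{\mathcal X})+O(F^3)\quad\text{in }C^2 ,
\end{equation}
where $\bar{\mathcal X}$ is the field of the system $\dot q=P$,
$\nabla_tP=-\nabla U-\epsilon P$, with $\epsilon=F/\Theta$.

The equilibria $z_i$ of $\bar{\mathcal X}$ correspond to the critical
points of $U$ and are uniformly nondegenerate. The implicit function
theorem, applied to $(\Pi-\mathrm{id})/F$, gives fixed points of $\Pi$
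within $O(F^2)$ of them. Conjugate $\Pi$ by a diffeomorphism,
$O(F^2)$-close to the identity in $C^3$, that moves these fixed points
to the $z_i$. Since $\Pi-\mathrm{id}=O(F)$, Eq.~(\ref{Pi}) remains
true in $C^1$. Its error now vanishes at the $z_i$. So it is
$O(F^3r)$, where $r$ is the distance to the set $\{z_i\}$.

Put $\mathcal H=\frac12|P|^2+U+\eta\epsilon\,P\cdot\nabla U$. For a
small fixed $\eta>0$,
\[
\bar{\mathcal X}\mathcal H=-\epsilon|P|^2+\eta\epsilon
\big[\nabla^2U(P,P)-|\nabla U|^2-\epsilon P\cdot\nabla U\big]
\le-c\epsilon r^2 .
\]
Also $|d\mathcal H|\le Cr$. Since $F\epsilon=\gamma\gg F^3$, it follows
that
\begin{equation}\label{lyap}
\mathcal H(\Pi z)-\mathcal H(z)\le-c\gamma\,r(z)^2 .
\end{equation}
Thus $r\to0$ along the orbit. The steps are $O(F)$, so the orbit
converges to a single $z_i$.

The quadratic part of Eq.~(\ref{lyap}) says that $d\Pi(z_i)$ strictly
decreases the Hessian form of $\mathcal H$. Hence $d\Pi(z_i)$ has no
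eigenvalue of modulus one, and this form is positive on the stable
subspace and negative on the unstable one. For small $F$ its index is
the Morse index of $U$. $\square$

\medskip
At a zero of $\mathbf e$ the periodic solution is a state of rest.
Elsewhere it is an oscillation of amplitude of order $F$.

\section{The Gibbs attractor}

In this section $\chi(v)$ is a smooth nonnegative cutoff depending
only on $v/v_*$, equal to zero for $v\le3v_*$ and to one for
$v\ge9v_*$.

\medskip
\textbf{1.} The chaotic motion does not last at any temperature.

\medskip\noindent\textbf{Theorem 1.} \emph{For each $\Theta>0$ there
is $F_0>0$ such that the following holds for $0<F<F_0$.}

\emph{(a) For all $q_0,t_0$ and $v_0>0$, the mean time needed to reach
$v\le bF$ is at most $C\gamma^{-1}[\ln(1/F)+\ln(1+v_0)]$. Afterwards
$v<2bF$ forever.}

\emph{(b) If $\mathbf e$ is generic, Lebesgue almost every solution of
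Eq.~(\ref{eq}) converges to one of finitely many asymptotically stable
$2\pi$-periodic solutions, one for each local minimum of
$|\mathbf e|^2$. In particular, no chaotic attractor has a basin of
positive volume.}

\emph{Proof.} We have $\mathcal L\ln v=-1+\Theta v^{1-d}(v^{d-2}D)'$,
and the last term tends to zero both as $v\to0$ and as $v\to\infty$.
Choose $h_1\in C_c^\infty(0,\infty)$, $h_1\ge0$, so that
$\mathcal L\ln v-h_1\le-1/2$. Let $\psi$ be smooth and nondecreasing,
with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. Put
\[
g=\psi\big(\ln(v/3v_*)\big)+\chi\,\mathcal Gh_1\ \ge0 .
\]
This function satisfies the hypotheses of Lemma~3. We have
$\mathcal Lg\le-1/2$ for $v\ge9v_*$, and $|\mathcal Lg|\le C$ for
$v\le9v_*$. The time spent in $2v_*<v\le9v_*$ is at most $C/\gamma$.
So Eq.~(\ref{dyn}) with $h=0$ gives
\[
0\le g(v_0)-\tfrac12\tau_s+C+CF^a(1+\tau_s).
\]
For small $F$ the last term is absorbed, with a threshold independent
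of $s$ and $v_0$. Letting $s\to\infty$,
\begin{equation}\label{tau}
\tau_\infty\le C[\ln(1/F)+\ln(1+v_0)].
\end{equation}
Since $\dot v\le CF-\gamma v$, the speed is bounded on each
trajectory. So a trajectory that never reaches $2v_*$ has $t\to\infty$
as $s\to\infty$, and spends infinite time above $2v_*$. Thus
Eq.~(\ref{tau}) bounds the mean slow time to reach $2v_*$, and Lemma~5
completes (a).

By Fubini's theorem and Lemma~6, almost every solution converges to
one of the periodic solutions. Those of positive index have stable
manifolds of positive codimension, hence of zero volume. This proves
(b). $\square$

\medskip
\textbf{2.} Elyutin's formula describes residence times. For a single
trajectory define the occupation measure of its entire future by
\begin{equation}
\mathcal N(h)=\gamma\int_{t_0}^\infty h\big(v(t)\big)\,dt .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Fix $\Theta$, $v_0$ and
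$h\in C_c^\infty(0,\infty)$. As $F\to0$,}
\begin{equation}\label{mean}
\mathbb E\,\mathcal N(h)=\int_0^\infty h(v)\,Q(v)\,
Y\big(\min(v,v_0)\big)\,dv+O(F^a\ln F^{-1}).
\end{equation}
\emph{The convergence, without a rate, extends to bounded piecewise
continuous $h$ vanishing near zero. If $h\in C_c^\infty(0,\infty)$ and
$h\ge0$, then also}
\begin{equation}\label{lap}
\mathbb E\,e^{-\mathcal N(h)}=g_h(v_0)+O(F^a\ln F^{-1}),
\end{equation}
\emph{where $g_h$ is the unique continuous solution of
$g_h=1-\mathcal G(hg_h)$.}

\emph{Proof.} Apply Lemma~3 without the weight to
$g=\chi\,\mathcal Gh$. Since $Y$ is flat, $\mathcal Lg=-h+O(F^a)$, and
the error is supported in $3v_*\le v\le9v_*$. By Theorem~1,
$g(v_s)\to0$ almost surely. Let $s\to\infty$ and use Eq.~(\ref{tau}).
This gives Eq.~(\ref{mean}).

The kernel $Y(\min(v,w))$ is positive semidefinite, because $Y$ is
nonnegative and increasing. Hence $1+\sqrt h\,\mathcal G\sqrt h$ is
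invertible on $L^2(Q\,dv)$. So $g_h$ exists and is unique. It is
smooth and satisfies $\mathcal Lg_h=hg_h$. Apply Lemma~3 with the
weight to $g=1-\chi\,\mathcal G(hg_h)$. Now $g(v_s)\to1$ and
$A_s\to\mathcal N(h)$, which gives Eq.~(\ref{lap}).

For the extension we must show that no mass is lost at large $v$. Take
a smooth $g_0$ that vanishes for $v\le2v_0$ and equals $\ln v$ for
large $v$. Then $h_0=-\mathcal Lg_0$ tends to one at infinity. Lemma~3
gives $\mathbb E\,\mathcal N(h_0)\to0$. Also
$\mathcal Gh_0(v_0)=-Y(v_0)\int(\Theta DQg_0')'dv=0$. So the
convergence holds for $h_0$, and hence for $h_0$ with any bounded part
smoothly cut out. This bounds the mean time at large $v$ by a tail of
the convergent integral in Eq.~(\ref{mean}). Approximation from above
and below finishes the proof. $\square$

\medskip
Thus for $v\ge v_0$ the limiting mean density is exactly $Y(v_0)Q(v)$,
that is, Eq.~(\ref{ely}) with a definite prefactor. For $v<v_0$ it is
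$Q(v)Y(v)$. This solves the stationary diffusion equation with a unit
flux towards rest, instead of zero flux. Equation (\ref{lap})
determines the entire limiting law of $\mathcal N$.

\medskip
\textbf{3.} At high temperature the transient imitates an attractor.
Let $T$ be the total time that a trajectory spends at $v\ge1$. Put
\begin{equation}\label{life}
v_\Theta=(\nu D_\infty\Theta)^{1/\nu},\qquad
\mathcal T=\frac{\Gamma(d/\nu)}{\nu}\,v_\Theta^d\,Y(1),\qquad
\mu(dx)=\frac{\nu\,x^{d-1}e^{-x^\nu}}{\Gamma(d/\nu)}\,dx .
\end{equation}
The probability measure $\mu$ is the limiting shape of $Q$ in the
variable $x=v/v_\Theta$.

\medskip\noindent\textbf{Theorem 3.} \emph{As $\Theta\to\infty$,
$\mathcal T=\Theta^{d/\nu+o(1)}$. Fix $v_0>0$, and let first $F\to0$
and then $\Theta\to\infty$. In this limit
$\gamma\,\mathbb ET/\mathcal T\to1$, and $\gamma T/\mathcal T$
converges in law to an exponential variable of mean one. For every
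bounded continuous $\varphi$,}
\begin{equation}\label{single}
\frac1T\int_{\{t:\,v(t)\ge1\}}\varphi\big(v(t)/v_\Theta\big)\,dt
\longrightarrow\int\varphi\,d\mu\qquad\text{\emph{in probability.}}
\end{equation}

\emph{Proof.} Let $w(y)\in(0,1]$ be defined by
$\int_{w(y)}^1v\,dv/D(v)=y$. Equation (\ref{green}) gives
\begin{equation}\label{Y1}
Y(1)=\int_0^\infty w(\Theta x)^{-d}e^{-x}dx .
\end{equation}
Since $D$ is flat, $1\le1/w(y)\le C_j(1+y)^{1/j}$ for every $j$. Hence
$Y(1)\ge1$ and $Y(1)=\Theta^{o(1)}$, which proves the first claim.

By Lemma~4, $R(xv_\Theta)\to-x^\nu$, and
$R(v)\le-c(v^\nu-1)/\Theta$ for $v\ge1$. Fix $v_1<1$ and $x_1>0$. On
$[v_1,x_1v_\Theta]$ the measure $d(e^{-R})$ has bounded mass, and its
mass on any fixed compact interval tends to zero. Therefore
\begin{equation}\label{flatY}
Y(v)/Y(1)\to1\quad\text{uniformly for }v_1\le v\le x_1v_\Theta .
\end{equation}

Put
$\mathcal M(\varphi)=\mathcal T^{-1}
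\mathcal N\big(\mathbf 1_{v\ge1}\varphi(v/v_\Theta)\big)$.
Theorem~2 and dominated convergence give
\begin{equation}\label{Mmean}
\mathbb E\,\mathcal M(\varphi)\to\mu(\varphi)
\end{equation}
for bounded continuous $\varphi$. For $\varphi=1$ this is the claim
about $\mathbb ET$.

Next let $\varphi\in C_c^\infty(0,\infty)$, $\varphi\ge0$, and
$h=\varphi(v/v_\Theta)/\mathcal T$. By Eq.~(\ref{lap}), $0\le g_h\le1$.
Also $Y(1)\int hQ\,dv\to\mu(\varphi)$. By Eq.~(\ref{flatY}), at $v_0$
and on the support of $h$,
\[
g_h=1-Y(1)\int hg_hQ\,dv+o(1).
\]
So $g_h$ is asymptotically constant on this set, and
$g_h(v_0)=1-g_h(v_0)\mu(\varphi)+o(1)$. Thus
\[
\mathbb E\,e^{-\mathcal M(\varphi)}\to\frac1{1+\mu(\varphi)} .
\]
This extends to all bounded continuous $\varphi\ge0$ by
Eq.~(\ref{Mmean}), because the Laplace transforms for $\varphi$ and
$\varphi_1$ differ by at most
$\mathbb E\,\mathcal M(|\varphi-\varphi_1|)$. The limit is the Laplace
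functional of $\mathcal E\mu$, where $\mathcal E$ is exponential with
mean one. Hence $(\mathcal M(1),\mathcal M(\varphi))$ converges in law
to $(\mathcal E,\mathcal E\mu(\varphi))$. The first component is
$\gamma T/\mathcal T$, and the ratio of the second to the first is the
left-hand side of Eq.~(\ref{single}). $\square$

\medskip
\textbf{4.} In one case all quantities are elementary. Let $d=3$, let
the curvature be $-1$, and let $\mathbf e=\nabla V$, where
$-\Delta V=(1+\lambda^2)V$, $\lambda>0$ and $\langle V^2\rangle=1$.
The spherical mean formula gives
$\langle V\cdot V\circ\phi_\sigma\rangle
=\sin\lambda\sigma/(\lambda\sinh\sigma)$. Therefore
\begin{equation}
D(v)=\frac{\pi\sinh\pi\lambda}
{4\lambda v^3\,[\cosh\pi\lambda+\cosh(\pi/v)]},\qquad
D_\infty=\frac{\pi}{4\lambda}\tanh\frac{\pi\lambda}2 .
\end{equation}
Here $1/w(y)\sim\pi^{-1}\ln y$, so Eqs.~(\ref{life}) and (\ref{Y1})
yield
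\begin{equation}
\mathcal T\sim\frac{\Gamma(3/5)}{5\pi^3}\,
(5D_\infty\Theta)^{3/5}\ln^3\Theta .
\end{equation}

\section{Conclusion}

For the systems considered here, Elyutin's alternative (A) holds at
every temperature. Chaos on each energy surface does not produce a
chaotic attractor, because a slow particle absorbs too little energy
to offset the damping. The Gibbs-like distribution nevertheless
governs the motion for about $\Theta^{d/\nu}$ relaxation times when
$\Theta$ is large.

The threshold $F_0$ depends on $\Theta$. We make no claim for
$\gamma\to0$ at fixed $F$, where islands of the undamped system may
produce further sinks.

The proofs use the Anosov property and do not cover the
Pullen--Edmonds oscillator or billiards. The same mechanism is visible
in the oscillator, however. The approximate spectrum used in
Ref.~\cite{E03} vanishes as $(2E+1-\omega^2)^{3/2}$ at the absorption
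threshold, where $\omega>1$ is the driving frequency. This makes
Eq.~(\ref{ely}) nonintegrable there too. It suggests, but does not
prove, that the persistent chaos seen in those simulations is also a
long transient.

\end{document}
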